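# THE LOGARITHMIC TERM OF THE HARMONIC BERGMAN KERNEL

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine exactly when the logarithmic term in Engliš's boundary expansion of the harmonic Bergman kernel is absent. In every dimension $n\ge3$ this happens along a piece of the boundary if and only if the piece is spherical or flat. In the plane it always happens. The proof is arithmetic: we reduce the relevant symbols modulo large primes and, in odd dimensions, also modulo powers of 2.

## 1. Introduction

By a theorem of Fefferman [5], the Bergman kernel of a smoothly bounded strictly pseudoconvex domain is the sum of a pole and a logarithmic term. Ramadanov [15] conjectured that the absence of the latter characterizes the ball, and in $\mathbf C^2$ it is known to force a locally spherical boundary (see [7]). This paper settles the corresponding problem for harmonic functions in all dimensions.

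Let $\Omega\subset\mathbf R^n$ be a bounded domain with smooth boundary, and $H(x,y)$ the reproducing kernel of its square-integrable harmonic functions. Refining the estimates of Kang and Koo [10], Engliš [4, Theorem 2] proved that near the boundary

$$H(x,y)=|x-\tilde y|^{-n}F\Big(x,y,|x-\tilde y|,\frac{x-\tilde y}{|x-\tilde y|}\Big)+G(x,y)\log|x-\tilde y|,\tag{1}$$

where $\tilde y$ is the reflection of $y$ in $\partial\Omega$, and $F,G$ are smooth up to the boundary. The Taylor series of $G$ at $(a,a)$, $a\in\partial\Omega$, is uniquely determined. We call $H$ *log-free* on $\Gamma\subset\partial\Omega$ if this series vanishes for all $a\in\Gamma$.

In [4] the logarithmic term is shown to be absent for the ball and the half-space, and present for certain domains of revolution in $\mathbf R^3$. Section 7.2 of that paper asks which other domains are log-free, and whether all planar domains are. We answer both questions.

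**Theorem 1.** *Let $\Gamma\subset\partial\Omega$ be open and connected. If $n\ge3$, then $H$ is log-free on $\Gamma$ if and only if $\Gamma$ lies in a sphere or a hyperplane. If $n=2$, then $H$ is always log-free.*

**Corollary 2.** *For $n\ge3$, one can take $G=0$ in (1) if and only if $\Omega$ is a ball with finitely many (possibly no) disjoint closed balls removed.*

In dimension three, two coefficients on the diagonal already decide the matter. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$.

**Theorem 3.** *Let $n=3$. Then $G(x,x)=O(d(x))$ if and only if $\partial\Omega$ is a Willmore surface, and $G(x,x)=O(d(x)^2)$ if and only if $\partial\Omega$ is a union of spheres.*

The order 2 is optimal, since there are embedded closed Willmore surfaces of every genus [12].

For large $n$ even the first coefficient of $G$ seems too complicated to compute, and we use divisibility instead. Section 2 collects the symbol calculus, and Section 3 reduces it modulo a large prime. For $n\ge4$ this leaves only hypersurfaces with two principal curvatures, both of odd multiplicity. These are excluded in Sections 4 and 5 by a 2-adic method of stationary phase, whose large parameter is the exponent $\frac12$ in the Newton kernel. Section 6 treats $n=3$, and Section 7 contains two remarks.

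NOTATION. We put $m=n-1$. The outer normal derivative is $\partial_\nu$, the principal curvatures are $\kappa_i$ (positive for the ball), and $h=\sum\kappa_i$. The coefficient of $u^w$ in $g$ is $[u^w]g$.

## 2. Symbol calculus

**2.1 Boundary operators.** Let $\mathbf K$ be the Poisson operator, $N=\partial_\nu\mathbf K$, $\Lambda=\mathbf K^*\mathbf K$ and $T=\Lambda^{-1}$. The last three are classical pseudodifferential operators on $\partial\Omega$, and $H$ is the kernel of $\mathbf KT\mathbf K^*$ [4, §3]. Off the diagonal, the boundary values of $H$ and of $\partial_{\nu_x}H$ are therefore the kernels of $T$ and $NT$.

Suppose an operator has symbol $\sum\sigma_j$ in some chart, with $\sigma_j$ homogeneous of degree $j$. The coefficient of $\log|y|$ in its kernel at $(0,y)$ has Taylor series

$$-(2\pi)^{-m}\sum_{k\ge0}\int_{|\xi|=1}\frac{(-iy\cdot\xi)^k}{k!}\,\sigma_{-m-k}(0,\xi)$$

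[4, §4.1]. So if $H$ is log-free, the symbols of both $T$ and $NT$ satisfy

$$\int_{|\xi|=1}Y\sigma_{-m-k}=0\quad\text{for all homogeneous polynomials $Y$ of degree }k\ge0.\tag{L}$$

This is the only consequence we shall use. It does not depend on the smooth measure chosen on $\partial\Omega$.

For biharmonic $v$, Green's formula gives

$$\Lambda\Delta v=\partial_\nu v-Nv\quad\text{on }\partial\Omega.\tag{2}$$

If $v=0$ on $\partial\Omega$, then $T$ and $NT$ send $\partial_\nu v$ to $\Delta v$ and $\partial_\nu\Delta v$. A Möbius map with conformal factor $e^\omega$ takes $v$ to the biharmonic function $e^{(4-n)\omega/2}v$, whose Laplacian is $e^{-(n+2)\omega/2}\Delta(e^\omega v)$. Hence, modulo differential operators (cf. [2]),

$$\tilde T=e^{-\frac n2\omega}\,T\,e^{\frac{n-2}2\omega},\qquad \tilde N\tilde T=e^{-\frac{n+2}2\omega}\big(N+\tfrac{4-n}2\partial_\nu\omega\big)T\,e^{\frac{n-2}2\omega}.\tag{3}$$

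Thus (L) is Möbius invariant.

**2.2 Recursion.** Put $t=d(x)$, so that $\Delta=\partial_t^2-h\partial_t+\Delta_t$, and consider $N,\Lambda$ for the domains $\{d>t\}$. Harmonic functions satisfy $\partial_tu=-Nu$ and $\int_{d>t}uv=\langle\Lambda u,v\rangle$. Differentiating in $t$ gives

$$N^2-\dot N+hN=-\Delta_t,\qquad N\Lambda+\Lambda N+h\Lambda-\dot\Lambda=I.\tag{4}$$

As in [13], these equations determine the symbols recursively. Each step divides by $2\sqrt Q$, where $Q$ is the principal symbol of $-\Delta_t$. Applying $\partial_\xi^\alpha/\alpha!$ to a power of $\sqrt Q$ introduces only the numbers $\binom{s/2}{j}\in\mathbf Z[\frac12]$. So all components of the symbols of $N,\Lambda,T$ are *polynomials over $\mathbf Z[i,\frac12]$* in $\xi$, $Q^{-1/2}$ and the derivatives of the coefficients of $\Delta$.

This gives the easy parts of Theorem 1. On a sphere of signed curvature $\kappa$, the Taylor coefficients of $G$ are polynomials in $\kappa$. They vanish for $\kappa>0$ by the explicit formula for the ball [4, §6], hence for all $\kappa$.

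If $n=2$ and $s$ is arc length, (4) is solved on $\pm\xi>0$ by $N=\mp i\partial_s$ and $T=2N+2h$. These symbols are polynomial on each half-line, so no derivative of $H$ has a logarithmic term on the boundary.

**2.3 The most singular term.** Near the complex cone $Q=0$ the symbols are governed by the Airy function, as in Friedlander's model of glancing rays [6]. Put

$$A(\epsilon)=\sum_j\frac{(\frac16)_j(\frac56)_j}{j!}\Big(-\frac{3\epsilon}4\Big)^j,\qquad \varphi=1+\frac\epsilon4+\frac{3\epsilon^2A'}{2A}.$$

The hypergeometric equation for $A$ says that

$$\varphi^2-1=\tfrac\epsilon2(\varphi-3\epsilon\varphi').\tag{5}$$

Define $\gamma_w\in\mathbf Z[\frac12]$ by

$$\gamma=\sum\gamma_w\epsilon^w=\frac\epsilon{\varphi^2-1}=2+\epsilon-\tfrac{17}{16}\epsilon^2+\tfrac{39}{16}\epsilon^3+\cdots.$$

**Proposition 4.** *Take coordinates on $\partial\Omega$ that agree to third order with geodesic normal coordinates along the principal directions at $0$, and let $q=2\sum\kappa_i\xi_i^2$. The symbol of $T$ satisfies*

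$$\sigma_{1-w}(0,\xi)=|\xi|^{1-3w}\big(\gamma_wq^w+|\xi|F'_w+|\xi|^2F_w\big),$$

*with homogeneous polynomials $F'_w,F_w$ of degrees $2w-1$ and $2w-2$.*

*Proof.* Write $\lambda=|\xi|$. We have $Q=\hat Q+O(|x|^3+|x|t+t^2)$, where $\hat Q=\lambda^2+tq+Q_2$. The curvature term $Q_2$ is quadratic in $x$ and satisfies $(\xi\cdot\partial_x)Q_2=0$.

Expand all symbols in powers of $x,t$, and filter them by giving $x,t,\xi,\lambda$ the indices $1,2,-3,-2$. The operators $\partial_x$ and $\partial_t$ lower the index by at most 1 and 2. The operator $\partial_{\xi_j}$ raises it by at least 1, and acts on leading parts as $\xi_j\lambda^{-1}\partial_\lambda$. By induction in the recursion, $N,\Lambda,T$ have indices at least $-2,2,-2$, and their leading parts are determined by

$$N^2-\dot N=\hat Q,\qquad N\Lambda+\Lambda N-\dot\Lambda=1,\qquad T\Lambda=1.$$

In the composition of leading parts, $x$-derivatives enter only through $\xi\cdot\partial_x$, which kills $\hat Q$. So functions of $\hat Q$ and $q$ compose pointwise, and $\partial_t=q\,\partial/\partial\hat Q$ on them. By (5) the solution is $N=\hat Q^{1/2}\varphi(q\hat Q^{-3/2})$ and $\Lambda=\partial N/\partial\hat Q=(N^2-\hat Q)/q$. Now set $x=t=0$. □

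## 3. Large primes

The first lemma is a variant of standard specialization arguments in differential algebra (cf. [9], [11]).

**Lemma 5.** *Let $\mathcal R$ be the ring generated by finitely many smooth functions on an open set and all their derivatives. Then $p\mathcal R\ne\mathcal R$ for all large primes $p$.*

*Proof.* The differential polynomials over $\mathbf Q$ vanishing on these functions lie in a prime differential ideal $\mathfrak p$. Let $\mathcal A$ be a characteristic set of $\mathfrak p$ with integer coefficients. It is finite, and the product $J$ of its initials and separants is not in $\mathfrak p$.

Call a derivative *free* if it is not a proper derivative of a leader of $\mathcal A$. By Ritt's reduction [11, Ch. I], every derivative is, modulo $\mathfrak p$, an integer polynomial in the free ones and $1/J$. Moreover, after inverting $J$, the relations among the free ones are generated by $\mathcal A$.

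Choose an algebraic zero of $\mathcal A$ with $J\ne0$, and send the free derivatives not occurring in $\mathcal A$ to zero. This maps $\mathcal R$ into a finitely generated subring of $\overline{\mathbf Q}$, where only finitely many primes are invertible. □

**Lemma 6.** *Let $p>17$ be prime. Any $4p$ consecutive integers $\ge2$ include a $w$ of each parity with $\gamma_w\not\equiv0\pmod p$.*

*Proof.* The $j$-th coefficient of $A$ is $j!$ times a $p$-adic integer, so $A$ reduces to a polynomial of degree $<p$. Hence $\gamma$ reduces to a rational function with denominator of degree $\le2p$. By (5), $\varphi$ cannot equal $\pm1$ at $\epsilon=\infty$, so $\gamma$ has at most a simple pole there.

The even and odd parts of $\gamma$ thus have denominators of degree $\le4p$ and polynomial parts of degree $\le1$. Their coefficients of index $\ge2$ satisfy reversible linear recurrences of order $\le4p$. Since $\gamma_2\gamma_3\not\equiv0$, neither sequence has $4p$ consecutive zeros. □

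Let $\mathbf E$ be the standard Gaussian expectation on polynomials: $\mathbf E\xi^{2\alpha}=\prod(2\alpha_i-1)!!$, and other monomials have expectation zero. It makes sense over any ring and is invariant under infinitesimal rotations. For homogeneous $F$,

$$\mathbf E(|\xi|^2F)=(m+\deg F)\,\mathbf EF.\tag{6}$$

Put $\iota=1$ for $m$ odd and $\iota=2$ for $m$ even, and define $\delta$ by $m+2\delta-2=\iota p$.

**Lemma 7.** *Let $m\ge3$ and $q=\sum a_i\xi_i^2$ over a field of large characteristic $p$. Suppose $\mathbf E(q^{\delta-1}\xi_i^2)=0$ for all $i$. Then either all $a_i$ are equal, or they take exactly two values, each with odd multiplicity.*

*Proof.* In degree $2\delta$, the functional $\mathbf E$ is nonzero (take all $2\alpha_i<p$) and kills multiples of $|\xi|^2$. Let $w$ be minimal such that it kills all multiples of $q^w$. Then $1\le w<\delta<p$. Put $b=\delta-w+1\ge2$, so that $\Psi(Y)=\mathbf E(q^{w-1}Y)$ is nonzero in degree $2b$.

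Applying $\xi_i\partial_j-\xi_j\partial_i$ to multiples of $q^w$ shows that $\Psi$ kills multiples of $\xi_i\xi_j$ when $a_i\ne a_j$. So $\Psi(\xi^{2\beta}\xi_i^2)\ne0$ for some monomial involving only a set $I$ of variables belonging to one eigenvalue, of multiplicity $m_1=|I|$. Rotation invariance gives

$$(2\beta_j+1)\Psi(\xi^{2\beta}\xi_i^2)=(2\beta_i+1)\Psi(\xi^{2\beta}\xi_j^2),\qquad j\in I.$$

The right-hand sides add up to a multiple of $\Psi(\xi^{2\beta}|\xi|^2)=0$. Hence $p$ divides $m_1+2b-2$. If $m_1<m$, this number is less than $\iota p$. This settles the case of odd $m$.

For even $m$ and $m_1<m$ we get $m_1+2b-2=p$. Then $m_1$ and $m_2=m-m_1$ are odd, and $m_2+2w-2=p$. Subtracting a multiple of $|\xi|^2$, assume $a_i=0$ on $I$. Testing $q^w$ against $\xi_i^{2b-2}$ and $\xi_i^{2b-4}\xi_j^2$ gives $\mathbf Eq^w=\mathbf E(q^w\xi_j^2)=0$ for $j\notin I$. Integration by parts gives

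$$\mathbf E(q^w\xi_j^2)=\mathbf Eq^w+2wa_j\mathbf E(q^{w-1}\xi_j^2),$$

so $\mathbf E(q^{w-1}\xi_j^2)=0$. By the odd case, the remaining $m_2$ eigenvalues are equal. □

**Proposition 8.** *Let $n\ge4$, and let (L) hold on an open set where the principal curvatures have constant multiplicities. Then either they are all equal, or there are exactly two, each of odd multiplicity.*

*Proof.* Suppose not. Choose the coordinates of Proposition 4 by cubic substitutions depending smoothly on the base point. By §2.2 the coefficients of all $F_w$, as functions of that point, lie in one ring $\mathcal R$ as in Lemma 5. We include in $\mathcal R$ the $\kappa_i$ and the inverses of their nonzero differences. Take a large $p$ and reduce modulo a maximal ideal containing $p$. By Lemma 7, $\mathbf E(q^{\delta-1}\xi_i^2)\not\equiv0$ for some $i$.

Define $\delta'$ by $m+2\delta'-2=\iota p^2$. The exponent of $p$ in $(2\alpha-1)!!$ is at least $(2\alpha+1-p)/2p$. So $\mathbf E$ is divisible by $p^{\delta-1}$ in degree $2\delta'-2$, and by $p^\delta$ in degree $2\delta'$. By (6), the reduction $\Phi$ of $p^{-\delta}\mathbf E$ in degree $2\delta'$ kills multiples of $|\xi|^2$.

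Put $Y_0=(\xi_3\cdots\xi_m)^{p-1}$. Wilson's theorem gives

$$\Phi(Y_0\xi^{2p\beta})\equiv(-1)^\delta\big((p-2)!!\big)^{m-2}\,\mathbf E\xi^{2\beta},\qquad|\beta|=\delta.$$

Consequently $\Phi\big(Y_0(q^{\delta-1}\xi_i^2)^p\big)\ne0$. So for each $w\le p(\delta-1)$ there is a monomial $Y$ of degree $2\delta'-2w$ with $\Phi(Yq^w)\ne0$.

The interval $(2\delta'+n)/3\le w\le p(\delta-1)$ has length $\iota p^2/6+O(p)$. By Lemma 6 it contains some $w\equiv n\pmod 2$ with $\gamma_w\not\equiv0$. Then $w-n-\deg Y$ is even and nonnegative, so (L) gives

$$\mathbf E\big(Y(\gamma_wq^w+|\xi|^2F_w)\big)=0.$$

(The term $YF'_w$ is odd and drops out.) Dividing by $p^\delta$ and reducing yields $\gamma_w\Phi(Yq^w)=0$, a contradiction. □

## 4. The prime 2

Throughout this section $n$ is odd, and near the origin $\Omega=\{t>\phi(x)\}$ with $\phi=O(|x|^2)$. We use the measure $dx$ on the boundary, and accordingly $\partial_\nu=\nabla\phi\cdot\nabla-\partial_t$. At $0$, condition (L) is a system of weighted homogeneous polynomial equations in the Taylor coefficients of $\phi$, so it makes sense for complex formal series.

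**4.1 Stationary phase.** Expanded at $x=0$, our symbols are series of terms $x^\beta\xi^\alpha|\xi|^s$. Call such a term *even* or *odd* according to the parity of $s$. Since $m$ is even, only the even part, marked "ev", contributes to (L). The odd operators are those whose kernels are series of polynomials times odd powers of $|x-y|$.

We use the complex coordinates $z_{1,2}=x_1\pm ix_m$, $z_{3,4}=x_2\pm ix_3$, and so on, and put

$$V=|x|^2=z_1z_2+z_3z_4+\cdots,\qquad u=z_1+z_2=2x_1.$$

Integrality of polynomials and derivatives will refer to these coordinates. Symbols are written in terms of the symbols $\eta_j$ of $2\partial/\partial z_j$, so the Laplacian has symbol $V(\eta)$. We treat the coefficients of $\phi$ as indeterminates and let $\mathcal O$ be the ring they generate over the 2-adic integers.

Let $R=|x-y|^2+(\phi(x)-\phi(y))^2$. Denote by $[F]$ the odd operator with kernel $cF(x,y)R^{(2-n)/2}$, where $c$ is such that $S=[1]$ has symbol $|\xi|^{-1}$ when $\phi=0$. The substitution

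$$\eta=(2-n)R^{-1}\partial_xR\tag{7}$$

is an inversion to leading order. It therefore identifies series in $\mathcal O[x,\eta,V(\eta)^{-1}]$ with series in $\mathcal O[x,y,|x-y|^{-2}]$. Here series are in increasing degree, with $\deg x=\deg y=-\deg\eta=1$.

Let $\mathcal B$ be the 2-adic closure of $\mathcal C[1/R]$, where in general $\mathcal C=\mathcal O[[x,y]]$. If $\phi$ depends only on $u$, we may take instead $\mathcal C=\mathcal O[[u(x),u(y)]][x,y]$. If $\phi$ is a polynomial, we may take $\mathcal C=\mathcal O[x,y]$.

**Proposition 9.** *The symbols $\tau$ of $\frac14T_{\rm ev}$ and $\tau'$ of $\frac12(NT)_{\rm ev}$ at $x=0$ belong to $\mathcal B|_{x=0}$, and*

$$\tau\equiv\phi(y)/R,\qquad\tau'\equiv1/R\pmod2.$$

*Proof.* Congruences are modulo 2. The Jacobian $\det(\partial\eta/\partial y)$ is $\equiv R^{-m}$, a unit. So $\partial_\eta^\alpha/\alpha!$, and $\partial_x$ at fixed $\eta$, preserve $\mathcal B$. Composition of even symbols is $\sum2^{|\alpha|}(\partial_\eta^\alpha P/\alpha!)\,\partial_x^\alpha P'$. It preserves $\mathcal B$ and is congruent to the pointwise product. Likewise transposition preserves $\mathcal B$ and is congruent to the identity.

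Next we claim that

$$P\circ[F]=\Big[\sum_\alpha\frac{\partial_\eta^\alpha P}{\alpha!}F_\alpha\Big],\qquad F_\alpha=\big(2\partial_{x'}+\eta(x',y)-\eta(x,y)\big)^\alpha F(x',y)\big|_{x'=x}.$$

In each surviving term of $F_\alpha$ at least half of the factors are derivatives, so the sum converges 2-adically. For $P$ polynomial in $\eta$, this is Taylor's formula. Replacing $P$ by $\Delta\circ P$ therefore amounts to applying $\Delta$ to the right-hand side. The last assertion is a linear differential identity in $P$, so it holds for all $P$. Finally $\Delta$ acts injectively, being congruent to multiplication by $V(\eta)$. The formula thus extends to negative powers of $V(\eta)$, proving the claim.

It follows that $\mathcal BS=[\mathcal B]$ and $PS\equiv[P]$. Transposing, $SP=P^\sharp S$ with $P^\sharp\in\mathcal B$ and $P^\sharp(x,y)\equiv P(y,x)$.

Put $\psi=\nabla\phi(x)\cdot(x-y)-\phi(x)+\phi(y)$. The jump relation and Calderón's identity [8] read

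$$NS=1+C,\qquad WS=1-C^2.$$

Here $C=[(2-n)\psi/R]$, and the hypersingular operator $W$ has as kernel $-\partial_{\nu_x}\partial_{\nu_y}$ of the kernel of $S$. It is odd, being a sum of compositions of $S$ with tangential derivatives. Since $\nabla\phi(x)\cdot\nabla\phi(y)\equiv0$, we have $W\equiv[R^{-1}+\psi\psi^\sharp R^{-2}]$. Hence $S^{-2}=WS^{-1}+C^2S^{-2}$ lies in $\mathcal B$ and is $\equiv R^{-1}$. So $\mathcal B\oplus\mathcal BS$ is a ring containing $S^{-1}$ and $N$, and $S^2\equiv R$.

Apply (2) to the biharmonic potential with kernel $cR^{(4-n)/2}$:

$$2(4-n)\Lambda S=(4-n)[\psi]-(1+C)S^{-1}[R]\equiv R.$$

Thus $T/2$ lies in our ring and is $\equiv R^{-1}S$, which gives the assertion about $\tau'$. The same formula shows that $T_{\rm ev}$ is an odd function of $\phi$.

To find $\tau$, let $M=-\partial_t\mathbf K=(1+|\nabla\phi|^2)^{-1}(N-\nabla\phi\cdot\nabla)$, which also lies in the ring. Replace $\phi$ by $\epsilon\phi$ and differentiate $\int_\Omega v_1v_2=\langle\Lambda v_1,v_2\rangle$ at $\epsilon=1$. This gives $\partial_\epsilon\Lambda=\Lambda\phi M+M^*\phi\Lambda-\phi$, that is,

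$$\partial_\epsilon T=T\phi T-\phi MT-TM^*\phi.\tag{8}$$

As $\phi=O(|x|^2)$, the even parts of the last two terms have symbols divisible by 8 at $x=0$. Also $T\phi T/4\equiv\phi(y)R^{-2}S^2\equiv\phi(y)/R$. Finally, $\partial_\epsilon$ multiplies each monomial of $T_{\rm ev}$ by its degree in $\phi$, which is odd. □

**4.2 Symmetric hypersurfaces.** Let $m=m_1+m_2$ with $m_1,m_2$ odd, and put $U=4(x_1^2+\dots+x_{m_1}^2)$, so that $U\equiv u^2\pmod4$. Call $\phi$ *symmetric* if it is a series in $U$ and $4V$ or, when $m_1=1$, in $u$ and $4V$. Its *coefficients* are taken with respect to these variables. Setting $U=u^2$, $V=0$ gives a series $ug(u)$, where $g=\sum_{w\ge1}g_wu^w$, and $\phi\equiv ug(u)\pmod4$.

Following an idea of Monsky [14], we extend the 2-adic absolute value to $\mathbf C$. Let $\mathfrak o$ be its valuation ring and $\mathfrak m$ the maximal ideal.

**Proposition 10.** *Let $\phi$ be symmetric and satisfy (L) at $0$.*

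(i) *For each large $w$, its coefficients satisfy a universal weighted homogeneous equation with 2-integral coefficients, whose linear part is $\equiv g_w\pmod2$.*

(ii) *If the coefficients of $\phi$ lie in $\mathfrak o$, then all $g_w$ lie in $\mathfrak m$.*

*Proof.* We first turn (L) into congruences. Restrict the symbols to the $(\eta_1,\eta_2)$-plane. They become series in $k=(\eta_1+\eta_2)/(n-2)$ and $P^{\pm1}$, where $P=\eta_1\eta_2/(n-2)^2$:

$$\tau=\sum c_{w,j}k^{w+2j+1}P^{-w-j},\qquad\tau'=\sum c'_{w,j}k^{w+2j+2}P^{-w-j}.$$

Modulo 4 we may take $\phi=ug(u)$. Then (7) gives $k=u/R$ and $1/u=P/k+kg(u)^2$, where $u=u(y)$. By Proposition 9, $\tau$ and $\tau'$ are, modulo 4, finite sums of powers of $k$ times Laurent series in $u$. Modulo 2, $\tau\equiv kg$ and $\tau'\equiv P+k^2g^2$.

For $v=v_0+k\Theta(v)$, Lagrange's formula states that

$$\frac{\chi(v)}{1-k\Theta'(v)}=\sum_j\frac{k^j}{j!}(\Theta^j\chi)^{(j)}(v_0).$$

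Apply it with $v=1/u$ and $\Theta=g^2$, noting that $\Theta'\equiv0\pmod2$. For $w>0$ we get

$$c_{w,j}\equiv\binom{w+j-1}j[u^w]g^{2j+1},\qquad c'_{w,j}\equiv\binom{w+j-1}j[u^w]g^{2j+2}\pmod2,\tag{9}$$

$$c_{w,j}\equiv\sum_{|\alpha|\le C_0}\pm\binom{w+j-1}{j+\alpha}[u^w]\big(g^{2j+2\alpha}\chi_\alpha\big)\pmod4.\tag{10}$$

Terms with negative lower index are zero. The constant $C_0$ and the Laurent series $\chi_\alpha(u)$ are fixed, and the $\chi_\alpha$ are Laurent polynomials if $g$ is a polynomial. A formula like (10) holds for $c'$. Enlarging $C_0$, we see that only the range $-C_0\le j\le w/2+C_0$ matters modulo 4.

By symmetry, the integrals in (L) reduce to integrals over a circle with weight $\xi_1^{m_1-1}\xi_m^{m_2-1}$. This weight is proportional to $k^{m_1-1}(k^2-4P)^{(m_2-1)/2}\equiv k^{m-2}\pmod4$. The mean of $k^{2l}P^{-l}$ over the circle is $\binom{2l}l$, whose 2-adic valuation is the binary digit sum $s(l)$.

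Let $a$ be an integer with $(w+m)/2<a<w$. Test the component of $\tau$ of degree $1-w$ against $k^{2a-w-m+1}P^{w-1-a}$. (If $m_1>1$ and $w$ is even, that component is zero.) After division by 2 we obtain an equation $E_{w,a}=0$, where

$$E_{w,a}\equiv\sum_{s(a+j)=1}\pm c_{w,j}+2\sum_{s(a+j)=2}c_{w,j}\pmod4.\tag{11}$$

Using one factor $k$ fewer gives the same for $c'$. Below we use Kummer's theorem: the valuation of $\binom{i+j}j$ is the number of carries in the binary addition of $i$ and $j$.

(i) Suppose first that $(w+m)/2<2^r<w$ for some $r$. By (9),

$$E_{w,2^r}\equiv g_w\pmod2.\tag{12}$$

Otherwise $2^r-m\le w\le2^r$ for some $r$, and we take $a=3\cdot2^{r-2}$. Only $j=2^{r-2}$ matters in the first sum of (11). This term is even by (9), and has no linear part modulo 4 by (10). So $E_{w,a}/2$ is integral, with linear part $\equiv g_w$.

(ii) Suppose that $g$ modulo $\mathfrak m$ has finite order $e$, and let $L$ be a large power of 2. By (12), $g_{e+iL}\in2\mathfrak o$ for all $i\ge1$. Fix $l\ge2$, increase $L$ if necessary, and put $w=e+2lL$. Writing $g^{2L+1}=g\cdot g^{2L}$, we get from (9)

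$$c_{w,0}\equiv0,\qquad c_{w,L}\equiv g_eg_l^{2L}\pmod{\mathfrak m}.$$

If $l+1$ is not a power of 2, choose $r$ with $l+1<2^r\le2l$, and take $a=(2^r-1)L$. Then $E_{w,a}\equiv c_{w,L}\pmod2$, so $g_l\in\mathfrak m$.

If $l+1=2^r$, take $a=(3\cdot2^{r-1}-1)L$. Only $j=(2^{r-1}+1)L$ matters in the first sum of (11). Adding $j+\alpha$ and $w-1-\alpha$ produces two carries at the top if $0\le\alpha<e$, and a long chain of carries for the other $|\alpha|\le C_0$. So this term vanishes modulo 4 by (10). In the second sum, (9) vanishes unless $0\le j<2L$. This leaves $j=L$ and, when $r=2$, also $j=0$. Again $g_l\in\mathfrak m$.

Thus $g\equiv g_1u\pmod{\mathfrak m}$, with $g_1$ a unit. Now use $\tau'$, with $w=2L+2$ and $a=2L$. Only $j=0$ matters in the first sum of (11), and modulo $\mathfrak m$ only $j=L$ matters in the second. Hence

$$c'_{w,0}\equiv2g_1^w\pmod{2\mathfrak m}.$$

On the other hand, $c'_{w,0}\equiv[u^w]g^2+2Z\pmod4$ for an integral polynomial $Z$ in the $g_i$. For $g=g_1u$ and large $w$, (10) gives $c'_{w,0}\equiv0\pmod4$. So the coefficient of $g_1^w$ in $Z$ is even, and $Z\in\mathfrak m$. Also $[u^w]g^2\equiv g_{L+1}^2\equiv0\pmod{2\mathfrak m}$, because $g_{L+1}\in2\mathfrak o$. Therefore $c'_{w,0}\in2\mathfrak m$, a contradiction. □

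## 5. Dimensions $n\ge4$

The multiplicities of the principal curvatures are locally constant on a dense open set, and a connected totally umbilic hypersurface lies in a sphere or a hyperplane. By Proposition 8, Theorem 1 for $n\ge4$ therefore follows from the next result.

**Proposition 11.** *For $n\ge5$, condition (L) cannot hold on an open set with exactly two principal curvatures, both of odd multiplicity.*

*Proof.* Write $r^2=|x|^2+t^2$. Möbius maps act linearly on the homogeneous coordinates $(1,x,t,r^2)$.

*Cylinders.* No formal series $\phi=ug(u)\ne0$ satisfies (L) at $0$. Indeed, by Proposition 10(i) all $g_w$ are 2-integral polynomials, without constant term, in finitely many of them. After a complex dilation these finitely many lie in $\mathfrak o$ and one is a unit. This contradicts Proposition 10(ii).

*Cyclides.* A principal curvature of multiplicity $>1$ is constant along its leaves. If both curvatures are constant along their leaves, the hypersurface is a cyclide of Dupin. By [3, §5.4] it is then Möbius equivalent to part of

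$$(|X|-\varrho_1)^2+|X'|^2=\varrho_2^2,\qquad X\in\mathbf R^{m_1+1},\ X'\in\mathbf R^{m_2},\ \varrho_1\varrho_2\ne0.$$

The equations (L) are rational along the profile sphere, so they hold at a regular point with $X'=0$. Send this point to the origin and the sphere through the profile to $t=0$. The equation becomes

$$t(1+Kr^2)=\alpha U+\mu t^2,\qquad K=4\alpha(\mu-4\alpha),\quad\alpha\ne0.$$

Put $\beta=\alpha\mu$. Then $\phi/\alpha\in\mathbf Z[\alpha,\beta][[U,4V]]$, and $ug/\alpha\equiv\sum_i\beta^{2^i-1}u^{2^{i+1}}\pmod2$.

Dilate so that $\alpha,\beta\in\mathfrak o$ and one of them is a unit. If $\alpha$ is a unit, this contradicts Proposition 10(ii). Otherwise the equation of Proposition 10(i) for $w=2^{i+1}-1$ reads $\alpha\cdot(\text{unit})=0$, which is impossible.

*Envelopes.* In the remaining case $m_1=1$, and the hypersurface is the envelope of the one-parameter family of curvature spheres of multiplicity $m-1$. Write $x=(x_1,x'')$. Send a given point to $0$, its sphere to $t=0$, and its leaf into $t=x_1=0$. The family becomes

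$$t=sx_1+Z(s)\cdot(1,x'',r^2),\qquad Z(s)=O(s^2),$$

and the first component satisfies $Z_0''(0)\ne0$.

The Möbius maps fixing the homogeneous coordinates $t,x_1$ form a group $O(m,1)$, which acts on $Z$ and moves the base point along the leaf. The equations (L) are polynomial in the coefficients of $Z$ and $1/Z_0''(0)$. Hence they hold on the whole $SO(m+1,\mathbf C)$-orbit of $Z$, wherever $Z_0''(0)\ne0$. On this orbit $Z_0$ runs through the functions $Z\cdot\theta$, with $\theta$ any nonzero null vector.

Suppose $Z''(0)$ and $Z'''(0)$ are linearly independent. Every hyperplane is spanned by null vectors, so the orbit contains a convergent sequence with $0\ne Z_0''(0)=\epsilon\to0$ and $Z_0'''(0)\to1$. Along it,

$$\epsilon^{-2}\phi(\epsilon^2x)=\epsilon\big(f(x_1)+o(1)\big),\qquad f'=\sqrt{1-2x_1}-1,$$

coefficientwise. So $f$ satisfies the linear parts of (L). By Proposition 10(i) it is a polynomial, which is false.

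Thus $Z'''$ is proportional to $Z''$ at every point, and the spheres span a fixed three-dimensional space. After a further Möbius map fixing $0$, the hypersurface is

$$\frac t{1+Kr^2}=f\Big(\frac{x_1}{1+Kr^2}\Big),\qquad f=O(x_1^2).$$

Conformally, this is the product of a space form with the graph of $f$, drawn in Klein coordinates in a plane of curvature $-4K$.

By Proposition 10(i), the nonzero complex formal solutions $(K,f)$ of (L) at $0$ form a closed subvariety of a finite-dimensional weighted projective space. By the cylinder case it misses the hypersurface $K=0$, so it is finite. Applying this at each point of the curve shows that its geodesic curvature is constant. The hypersurface is then a cyclide, which has been excluded. □

## 6. Dimension three

Let $\rho(A)$ be the mean over $|\xi|=1$ of the degree $-2$ part of the symbol of $A$. On $\partial\Omega$, the function $G(x,x)$ equals $-\rho(T)/2\pi$, and its inward normal derivative equals $\rho(NT)/\pi$. By (3) and $\tilde h=e^{-\omega}(h+2\partial_\nu\omega)$, both $\rho(T)$ and

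$$I=\rho(NT)-\tfrac14h\rho(T)$$

are Möbius covariant.

**6.1 Two computations.** On the unit cylinder the symbol $\nu(\xi,k)$ of $N$, where $k$ is the axial frequency, solves $\nu^2+k\partial_k\nu=\lambda^2=\xi^2+k^2$. The symbol of $\Lambda$ is $\partial\nu/\partial(k^2)$. With $s=k^2/\lambda^2$ we get $\nu=\lambda+\sum\nu_j\lambda^{1-j}$, where

$$\nu_1=-\tfrac s2,\quad\nu_2=\tfrac s2-\tfrac58s^2,\quad\nu_3=-\tfrac s2+\tfrac94s^2-\tfrac{15}8s^3,\quad\nu_4=\tfrac s2-\tfrac{47}8s^2+\tfrac{221}{16}s^3-\tfrac{1105}{128}s^4.$$

The coefficients of $\lambda^{-2}$ in $T$ and $NT$ are $-8s+27s^2-\frac{39}2s^3$ and $16s-\frac{243}2s^2+\frac{465}2s^3-\frac{513}4s^4$. Their means are $\frac1{32}$ and $\frac{13}{512}$, so $I=\frac9{512}$ on the cylinder.

At a non-umbilic point, a Möbius map brings the boundary to the form $t=\phi=\sum\phi_{jl}z^j\bar z^l$ with $\phi=O(|z|^2)$ and $\phi_{11}=\phi_{21}=0$. Put $a=\phi_{20}\ne0$, $b=\phi_{30}$, $c=\phi_{31}$, and $D=\sqrt{-\Delta}$ on $\mathbf R^2$. In powers of $\phi$, $H$ is the kernel of $e^{-tD}Be^{-t'D}$, where $B^{-1}$ is the Gram operator of the functions $e^{ix\cdot\xi-t|\xi|}$ (this is the integrated form of (8)):

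$$B^{-1}=\tfrac12D^{-1}-\phi+\tfrac12(D\phi^2+\phi^2D)-\tfrac16(D^2\phi^3+2D\phi^3D+\phi^3D^2)+\cdots.$$

The terms of $B$ of degrees 1, 2, 3 in $\phi$ are

$$B_1=4D\phi D,\qquad B_2=8(D\phi)^2D-2D^2\phi^2D-2D\phi^2D^2,$$
$$B_3=16(D\phi)^3D+DXD-4D\phi D\phi^2D^2-4D^2\phi^2D\phi D+\tfrac43D^2\phi^3D^2,$$

where $X$ is $-\frac{10}3(D^2\phi^3+\phi^3D^2)$ plus a function.

Let $\zeta,\zeta'$ be the symbols of $\partial_z,\partial_{\bar z}$, so that $D^2=-4\zeta\zeta'$. Right multiplication by $z$ or $\bar z$ acts on symbols at $0$ as $\partial_\zeta$ or $\partial_{\zeta'}$. Hence $\rho(DFD)=F_{22}$ and $\rho(D^3FD)=-9F_{33}$ for a function $F$. Dilation and rotation covariance restrict the remaining monomials, and we obtain

$$\rho(T)=4\phi_{22},\qquad I=\rho(DB)=36(|b|^2+a\bar c+\bar ac)+\alpha_1|a|^4.\tag{13}$$

Here and below the $\alpha_i$ are universal real constants.

We also need $J=3\rho(B\partial_z^2)+5\rho(\partial_zB\partial_z)$, which vanishes under (L). Write $[s]_j=s(s-1)\cdots(s-j+1)$. The operators $DFD$ and $D^3FD+DFD^3$ contribute to $\rho(\partial_z^eB\partial_z^{2-e})$ fixed multiples of $[e+\frac12]_4$, so they cancel in $J$. The last three terms of $B_3$ contribute nothing, since $\phi^2=O(|z|^4)$ has no term $z^3\bar z$.

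In $(D\phi)^3D$, the ordered monomials $z^{j_i}\bar z^{l_i}$ contribute, up to a common factor, $\pi_e(j)\pi_0(l)$, where

$$\pi_e(j)=[e+\tfrac12]_{j_1}[e+1-j_1]_{j_2}[e+\tfrac32-j_1-j_2]_{j_3}.$$

Summed over orderings and multiplied by 32, the values for $e=0,1$ are $(-15,0)$ for $a^2\bar c$, $(-21,6)$ for $|a|^2c$, and $(-45,18)$ for $a|b|^2$. So $J$ is a nonzero multiple of

$$15a(|b|^2+a\bar c)+11|a|^2c+\alpha_2a|a|^4.\tag{14}$$

**6.2 Invariant form.** In a conformal coordinate $z$ with metric $e^{2\omega}|dz|^2$, let $\kappa=e^{-\omega}\mathrm{II}(\partial_z,\partial_z)$. The differential $\kappa\,dz^{3/2}d\bar z^{-1/2}$ is Möbius invariant up to sign [1]. We claim that

$$16\rho(T)=\Delta h+\tfrac12h(\kappa_1-\kappa_2)^2,\tag{15}$$

$$\begin{aligned}e^{4\omega}I&=|\kappa_z|^2+9|\kappa_{\bar z}|^2+6\operatorname{Re}\bar\kappa\kappa_{z\bar z}+\tfrac92|\kappa|^4\\&=|\kappa|^2\Big(6(\log|\kappa|)_{z\bar z}+\big|(\log\kappa\bar\kappa^3)_z\big|^2+\tfrac92|\kappa|^2\Big).\end{aligned}\tag{16}$$

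The right-hand side of (15) is the Willmore operator. All sides are covariant, so it suffices to compare them in normal form, where $\kappa=\phi_{zz}$ up to cubic terms. There (13) gives (15), and gives (16) up to a multiple of $|\kappa|^4$. That multiple is fixed by the cylinder, where $\kappa=\frac14$. The polynomial identities extend to umbilic jets by continuity.

*Proof of Theorem 1 for $n=3$.* Suppose (L) holds near a non-umbilic point. By (13) and (14), $c/a=\alpha_3|a|^2$. In normal form $(\log\kappa)_{z\bar z}=3c/a+\alpha_4|a|^2$. Hence $(\log\kappa)_{z\bar z}=\mu|\kappa|^2$ with a real constant $\mu$.

So $\arg\kappa$ is harmonic, and we can choose $z$ with $\kappa>0$. Put $v=1/\kappa$. Then $|v_z|^2-vv_{z\bar z}=\mu$, and (16) gives $6\mu+16|v_z|^2+\frac92=0$. Thus, in the flat metric $|dz|^2$, both $\beta=|\nabla v|^2$ and $v\Delta v=\frac{11}3\beta+3$ are constant. The Hessian of $v$ has rank at most one, so Bochner's identity reads $(\Delta v)^2+\nabla v\cdot\nabla\Delta v=0$. This forces $v\Delta v\in\{0,\beta\}$, a contradiction. □

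*Proof of Theorem 3.* The first assertion is (15), and spheres are log-free. Suppose $G(x,x)=O(d(x)^2)$. Then $I=0$, and each boundary component is Willmore, hence real analytic by ellipticity. Assume $\kappa\not\equiv0$ on some component.

At a zero of $\kappa$, let $\sum b_{jl}z^j\bar z^l$ be its lowest homogeneous part. The lowest part of (16) then has mean $\sum(j+3l)^2|b_{jl}|^2>0$ over $|z|=1$, which is impossible. So there are no umbilics, and the component is a torus. But (16) shows that the metric $|\kappa|^2|dz|^2$ has positive curvature, contradicting the Gauss–Bonnet theorem. □

## 7. Concluding remarks

**7.1 Finite order.** In a fixed graph chart, the Taylor coefficients of $G$ along the boundary diagonal are differential polynomials in $\phi$ and $(1+|\nabla\phi|^2)^{-1/2}$. By the Ritt–Raudenbush basis theorem [11], finitely many of them generate the same radical differential ideal as all of them. In Theorem 1 it is therefore enough that $G$ vanish at the points $(a,a)$, $a\in\Gamma$, to a finite order depending only on $n$. Our proof gives no bound for this order when $n\ge4$.

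**7.2 The diagonal.** For $n\ge4$ we have used $G$ off the diagonal. Whether the vanishing of $G(x,x)$ to infinite order suffices in those dimensions is not decided here.
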